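\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\n}{\mathsf n}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{A $p$-adic Littlewood--Richardson rule for the Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every structure constant of the Macdonald polynomials is a regularized volume. When $1/t$ is a prime power, the coefficient of $P_\nu$ in $P_\lambda P_\mu$ is the integral of a power of an explicit height over a $p$-adic variety. The variety consists of the block companion matrices of shape $\nu$ that have Jordan type $\lambda$ at the eigenvalue $0$ and $\mu$ at the eigenvalue $1$. The residue field fixes $t$ and the exponent fixes $q$. Cutting the same variety into finitely many pieces gives the product of $P_\mu$ with a non-symmetric Macdonald polynomial, and hence with a Macdonald polynomial in superspace.
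\end{abstract}

\maketitle

\section{Introduction}

The structure constants of the Macdonald polynomials are defined by
\begin{equation}
P_\lambda\,P_\mu=\sum_\nu c_{\lambda\mu}^\nu(q,t)\,P_\nu .
\end{equation}
Two of their specializations have a classical geometric meaning. At $q=t$ they count the points in an intersection of Schubert varieties. At $q=0$ they count, up to a power of $t$, the submodules of a finite module \cite{Mac}.

With both parameters free, the coefficients factor when $\mu$ is a row or a column \cite{Mac}. Stanley \cite{St} conjectured, in the Jack case, that they factor whenever the Littlewood--Richardson number is one. A proof for general $(q,t)$ has been announced by Safonkin \cite{Sa}, who also reports a formal proof by Mickler. For arbitrary triples there are explicit sums due to Schlosser \cite{Sc} and to Yip \cite{Yi}. In superspace, even the Pieri coefficients fail to factor. Gatica, Jones and Lapointe \cite{GJL} discovered in the Jack case that the extra factor is a partition function of the 6-vertex model (see \cite{CL} for later work in the Macdonald case). One would like to know what a general coefficient is the partition function of.

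Our goal is to answer this question. Let $K$ be a $p$-adic field whose residue field has $1/t$ elements, and write $q=t^\kappa$. We attach to $(\lambda,\mu,\nu)$ a symplectic variety $W_{\lambda\mu}^\nu$ of matrices over $K$, of dimension $2d$, and a height $\Theta$ on it. We prove that
\begin{equation}\label{intro}
c_{\lambda\mu}^\nu(q,t)=t^{-d}\int_{W_{\lambda\mu}^\nu}\Theta(Y)^\kappa\,dY,
\end{equation}
where the integral is defined by analytic continuation. For instance, if $\lambda=\mu=(1)$ and $\nu=(1,1)$, the variety consists of the $2\times2$ projectors of rank one, and $\Theta$ is the largest absolute value of an entry. The right-hand side of \eqref{intro} is then
\[
t^{-1}\Bigl(1+t+(1-t^2)\sum_{j\ge1}(qt)^{-j}\Bigr)=\frac{(1+t)(1-q)}{1-qt},
\]
which is the coefficient of $P_{(1,1)}$ in $P_{(1)}^2$. Our main result, Theorem~\ref{main}, goes further in two ways. One factor may be non-symmetric, and the product may be expanded in a basis with another value of $q$.

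The proof compares two kinds of integrals. Integrals over nilpotent conjugacy classes produce the Macdonald polynomials. Integrals over spaces of companion matrices turn out to produce the dual basis.

For symmetric polynomials, the first of these facts is in substance a theorem of Mellit \cite{Me}, proved over $\mathbb F((z))$ by counting bundles on a curve. We need a non-symmetric refinement and give a local proof. That Cherednik's relations should appear is expected from the work of Kapranov \cite{Ka}. The second fact is modelled on Shalika's germ expansion \cite{Sh}. The closest earlier work here is that of Kivinen and Tsai \cite{KiT}, who relate the germs of regular semisimple elements of $GL_n$ to Macdonald theory with one parameter equal to $1$. The spaces of companion matrices are the slices of Mirkovi\'c and Vybornov \cite{MV}.

The rule has two limitations. Since \eqref{intro} requires analytic continuation, it does not prove Stanley's positivity conjecture \cite{St}. In superspace, it covers multiplication by every $P_\mu$, but not by a factor of positive fermionic degree.

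The article is organized as follows. Section~\ref{secdef} contains the background. In Section~\ref{secrule} we state the rule and reduce it to the statements proved in Section~\ref{secproofs}. Section~\ref{secsuper} treats superspace, and Section~\ref{secvol} gives two consequences for the volumes themselves.

\section{Definitions}\label{secdef}

\subsection{Compositions}
We work in $N$ variables $x=(x_1,\dots,x_N)$. A composition is a vector $\eta\in\mathbb Z_{\ge0}^N$, and $\eta^+$ is the partition obtained by sorting it. We write $\lambda'$ for the conjugate of a partition $\lambda$, $\le$ for the dominance order, and $\n(\lambda)=\sum_i(i-1)\lambda_i$.

\subsection{Macdonald polynomials}
Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let
\[
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,(s_i-1),\qquad\text{so that}\qquad (T_i+1)(T_i-t)=0 .
\]
For each partition $\lambda$ with at most $N$ parts, there is a unique family of polynomials $f_\eta(x;q,t)$, $\eta^+=\lambda$, such that $x^\lambda$ has coefficient $1$ in $f_\lambda$ and
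\begin{gather}
T_if_\eta=f_{s_i\eta}\ \text{ if }\eta_i>\eta_{i+1},\qquad T_if_\eta=tf_\eta\ \text{ if }\eta_i=\eta_{i+1},\label{exch}\\
f_{(\eta_N,\eta_1,\dots,\eta_{N-1})}(x_1,\dots,x_N)=q^{\eta_N}f_\eta(x_2,\dots,x_N,x_1/q).\label{cyc}
\end{gather}
The polynomial $f_\lambda$ is a non-symmetric Macdonald polynomial, and
\begin{equation}\label{sumf}
P_\lambda=\sum_{\eta^+=\lambda}f_\eta .
\end{equation}
For these facts see \cite{KaT,CGW,CMW}. For real $0<q,t<1$, the $f_\eta$ have no poles and form a basis of the polynomial ring. For such values, any family satisfying \eqref{exch} and \eqref{cyc} is still a scalar multiple of $(f_\eta)$. This is because the relations force the member indexed by $\lambda$ to be an eigenfunction of the Cherednik operators with prescribed eigenvalues, and the joint spectrum is simple.

\subsection{Matrices over a local field}
Let $K$ be a finite extension of $\mathbb Q_p$, with ring of integers $R$, uniformizer $\varpi$ and residue field $k$. From now on,
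\[
t=|\varpi|=1/\#k,\qquad q=t^\kappa\quad\text{with }\kappa>0 .
\]
The Haar measure on $K^m$ gives volume $1$ to $R^m$.

Let $\g$ be the space of $n\times n$ matrices over $K$. A conjugacy class $C\subset\g$ carries the symplectic form
\[
\omega_Y([A,Y],[A',Y])=\tr(Y[A,A']).
\]
On $C$, and on any symplectic submanifold of $C$, we write $dY$ for the measure given by the absolute value of the Pfaffian of $\omega$. We use two standard theorems.
\begin{enumerate}
\item The matrices of $C$ with entries in $R$ form a set of finite volume \cite{Ra}.
\item Let $S\subseteq K^m$ be definable in the first-order language of valued fields, with constants from $K$. Let $h\ge1$ be the maximum of the absolute values of finitely many polynomials. If $\int_Sh^u$ converges for all sufficiently negative $u$, then it is a rational function of $t^u$ \cite{De1,De2}.
\end{enumerate}

A \emph{pair} $(Y,b)$ consists of a matrix $Y\in\g$ with characteristic polynomial in $R[y]$, together with vectors $b=(b_1,\dots,b_N)$ that generate $K^n$ over $K[Y]$. Its lattice and the volume of that lattice are
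\[
L=R[Y]b_1+\dots+R[Y]b_N,\qquad h(Y,b)=\vol(L).
\]
Thus $h$ is the largest absolute value of a determinant formed from $n$ of the vectors $Y^jb_i$, $j<n$.

A \emph{marked module} $(M,b)$ is a finite $k[y]$-module with $N$ generators. Up to isomorphism, it is the same as a submodule $E\subseteq k[y]^N$ of finite codimension. We call it nilpotent if $y$ is nilpotent on $M$. The \emph{reduction} of a pair is the marked module $L/\varpi L$.

\section{The product rule}\label{secrule}

We first describe the variety. Given a composition $\beta$ of $n$, label the standard basis of $K^n$ as $e_{i,j}$, with $1\le i\le N$ and $1\le j\le\beta_i$. Let $V_j$ be the span of the $e_{i,l}$ with $l\le j$. Let $\cS_\beta$ be the affine space of the matrices $Y$ such that
\begin{equation}
Ye_{i,j}=e_{i,j+1}\ \text{ for }j<\beta_i,\qquad Ye_{i,\beta_i}\in V_{\beta_i}.
\end{equation}
On $\cS_\beta$ we always use the generators $b_i=e_{i,1}$, with $b_i=0$ if $\beta_i=0$.

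Let $C_{\lambda,\mu}$ be the class of matrices of Jordan type $\lambda$ at the eigenvalue $0$ and $\mu$ at the eigenvalue $1$, where $|\lambda|+|\mu|=n$. We set
\[
W_{\lambda\mu}^\beta=\cS_\beta\cap C_{\lambda,\mu}.
\]
By Lemma~\ref{slice} below, this is empty or a symplectic submanifold of dimension $2d$, where
\[
d=\n(\beta^+)-\n(\lambda)-\n(\mu).
\]

We now describe the integrand. Let $(Y,b)$ be a pair with $Y\in C_{\lambda,\mu}$, and let $K^n_c$ be the generalized eigenspace for $c\in\{0,1\}$. Projecting on $K_c^n$ and applying $(Y-c)^j$ gives a map
\[
p_{c,j}:K^n\longrightarrow (Y-c)^jK^n_c\,/\,(Y-c)^{j+1}K^n_c\qquad(j\ge0).
\]
The lattice $L_{c,j}=p_{c,j}(L)$ is spanned over $R$ by the vectors $p_{c,j}(b_i)$. Choose a basis of each $L_{c,j}$ and lift it to $(Y-c)^jK_c^n$. The lifts together form a basis of $K^n$, and
\begin{equation}
\Theta(Y,b)=\text{the absolute value of the determinant of this basis.}
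\end{equation}
This number depends only on $Y$ and $L$. The lifts may be taken in $L$, so $\Theta\le h$.

Finally, the \emph{position} $\pos(Y,b)$ is the composition whose $i$th part is the number of $j\ge0$ such that
\begin{equation}
p_{0,j}(b_i)\notin \varpi L_{0,j}+R\,p_{0,j}(b_1)+\dots+R\,p_{0,j}(b_{i-1}).
\end{equation}
For a given $j$, this holds for $\lambda'_{j+1}$ indices $i$. These sets of indices shrink as $j$ grows, because $Y$ maps $L_{0,j}$ onto $L_{0,j+1}$. Hence $\pos(Y,b)$ is a rearrangement of $\lambda$.

For $\eta^+=\lambda$, define
\begin{equation}
Z_{\eta\mu}^\beta(s)=\int_{\{Y\in W_{\lambda\mu}^\beta\,:\,\pos=\eta\}}\Theta^\kappa\,h^{-s}\,dY .
\end{equation}

\begin{theorem}\label{main}
Let $\eta$ be a composition, let $\mu$ be a partition with at most $N$ parts, and let $n=|\eta|+|\mu|\ge1$. The integral $Z_{\eta\mu}^\beta(s)$ converges for $s>n^2+\kappa$. It is a rational function of $t^s$ with no pole at $s=0$. As an identity of rational functions of $t^s$,
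\begin{equation}\label{eqmain}
P_\mu(x;q,t)\,f_\eta(x;q,t)=\sum_{|\beta|=n}t^{-d}\,Z_{\eta\mu}^\beta(s)\,f_\beta(x;qt^{-s},t).
\end{equation}
In particular, for all partitions with $|\nu|=|\lambda|+|\mu|$,
\begin{equation}\label{eqsym}
c_{\lambda\mu}^\nu(q,t)=t^{-d}\int_{W_{\lambda\mu}^\nu}\Theta^\kappa\,h^{-s}\,dY\,\bigg|_{s=0}.
\end{equation}
\end{theorem}

Since $t$ can be the inverse of any prime power and $q$ any number in $(0,1)$, the theorem determines the coefficients as rational functions of $q$ and $t$.

\begin{proof}
We set up the argument here and leave its four steps to Section~\ref{secproofs}.

For a nilpotent marked module, let $d_i$ be the dimension of $\langle b_1,\dots,b_i\rangle/\langle b_1,\dots,b_{i-1}\rangle$, where brackets denote generated submodules. For a function $\rho$ on the nilpotent marked modules of dimension $n$, put
\[
\Phi(\rho)=\sum_{(M,b)}\rho(M,b)\,w(M,b),\qquad w(M,b)=\prod_{i=1}^N(t^{N+1-i}x_i)^{d_i},
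\]
where the sum is over isomorphism classes. Let $I\subset GL_N(k[[y]])$ be the group of matrices that are upper triangular modulo $y$. It acts by $b\mapsto bg$. Let $\cH_n$ be the space of $I$-invariant functions $\rho$. By the Bruhat decomposition, $\dim\cH_n$ is the number of compositions of $n$.

Let $\cS_\beta^\circ$ be the set of $Y\in\cS_\beta$ with characteristic polynomial in $R[y]$. A function $\rho$ on marked modules defines a function on pairs by reduction, and we put
\[
\cL_\beta(\rho;u)=\int_{\cS_\beta^\circ}\rho\,h^u ,
\]
using the Haar measure in the free entries of $Y$. Elements of $\cH_n$ are extended by zero to the modules that are not nilpotent.

On the pairs with $Y\in C_{\lambda,\mu}$, let $\psi_\eta$ be $(\Theta/h)^\kappa$ if the position is $\eta$, and $0$ otherwise. For an arbitrary pair, define
\begin{equation}\label{defrho}
\rho_{\eta,\mu}(Y,b)=t^{-n^2}\int_{C_{\lambda,\mu}\cap(Y+\varpi\End L)}\psi_\eta(Y',b)\,dY'.
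\end{equation}
This depends only on the reduction of $(Y,b)$. We write $\rho_\eta=\rho_{\eta,\emptyset}$. It lies in $\cH_{|\eta|}$, since the maps $p_{0,j}$ vanish on the image of $Y'$. The sum $\sigma_\mu=\sum_{\gamma^+=\mu}\rho_\gamma$ depends only on the module and not on its generators.

We will prove the following.
\begin{itemize}
\item $Z_{\eta\mu}^\beta(s)=\cL_\beta(\rho_{\eta,\mu};\kappa-s)$, with the stated convergence and rationality (Lemma~\ref{smooth}).
\item $\cL_\beta(\rho_{\eta,\mu};u)=\cL_\beta(\rho;u)$ for some $\rho\in\cH_n$ such that $\Phi(\rho)=\Phi(\rho_\eta)\Phi(\sigma_\mu)$ (Lemmas~\ref{conv} and~\ref{move}).
\item $\Phi(\rho_\eta)=t^{-\n(\eta^+)}f_\eta(x;q,t)$ (Proposition~\ref{prop1}).
\item $\Phi(\rho)=\sum_\beta t^{-\n(\beta^+)}\cL_\beta(\rho;u)f_\beta(x;t^u,t)$ for every $\rho\in\cH_n$ (Proposition~\ref{prop2}).
\end{itemize}
By the third statement and \eqref{sumf}, $\Phi(\sigma_\mu)=t^{-\n(\mu)}P_\mu$. Taking $u=\kappa-s$ in the fourth now gives \eqref{eqmain}. There is no pole at $s=0$, because the $f_\beta(x;q,t)$ form a basis. Summing over $\eta$ and extracting the coefficient of $f_\nu$, with $N\ge n$, gives \eqref{eqsym}.
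\end{proof}

For example, take $\eta=(2,0)$, $\mu=(1)$ and $\beta=(1,2)$, so that $d=1$. Write $Yb_1=ab_1+vb_2$. Outside the null set $v=0$, the entries $a$ and $v$ are coordinates on the variety, and $dY=da\,dv/|v|$. We may identify $K^3$ with $K[y]/(y^3-y^2)$ so that $b_1=v$ and $b_2=y-a$. This gives
\[
\Theta=\max(|a|,|v|)^2\,\max(|1-a|,|v|)\,/\,|v| .
\]
The position is $(2,0)$ exactly when $|a|\le|v|$. In that region $h=\max(1,|v|)^2$. Hence
\[
Z_{\eta\mu}^\beta(s)=\int_{|v|\le1}|v|^\kappa dv+\int_{|v|>1}|v|^{2\kappa-2s}dv=\frac{1-t}{1-qt}-\frac{1-t}{1-q^2t^{1-2s}} .
\]
The coefficient of $f_{(1,2)}$ in $(x_1+x_2)f_{(2,0)}$ is therefore
\[
t^{-1}Z_{\eta\mu}^\beta(0)=\frac{q(1-q)(1-t)}{(1-qt)(1-q^2t)},
\]
in agreement with a direct expansion.

\section{Proofs}\label{secproofs}

\subsection{Elementary results}
Let $\rho\in\cH_a$, and let $\sigma$ be a function on the nilpotent modules of dimension $n-a$. For $c\in k$ and $E\subseteq k[y]^N$ of codimension $n$, put
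\[
(\rho*_c\sigma)(E)=\sum_{E_1\supseteq E}\rho(E_1)\,\sigma(E_1/E).
\]
Here $E_1$ has codimension $a$, the operator $y-c$ is required to be nilpotent on $E_1/E$, and $\sigma$ is evaluated on that operator. The next lemma is the usual multiplicativity of the Satake transform.

\begin{lemma}\label{conv}
We have $\rho*_0\sigma\in\cH_n$ and $\Phi(\rho*_0\sigma)=\Phi(\rho)\Phi(\sigma)$.
\end{lemma}

\begin{proof}
The invariance is clear. Each $E_1$ is the column span of an upper triangular matrix $g$ with diagonal entries $y^{d_i(E_1)}$. Its submodules are the $E=gE'$. They satisfy $E_1/E\cong k[y]^N/E'$ and $d_i(E)=d_i(E_1)+d_i(E')$.
\end{proof}

Fix $\beta$. Let $\p\subset\g$ be the algebra of matrices that preserve every $V_j$. Let $\mathfrak u$ consist of the matrices that map every $V_j$ into $V_{j-1}$, and let $U=1+\mathfrak u$. The group $U$ fixes the generators $b_i$. Let $e\in\cS_\beta$ be the nilpotent matrix with $e\,e_{i,\beta_i}=0$ for all $i$. The following is an elementary case of Kostant's reduction \cite{Ko}.

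\begin{lemma}\label{slice}
\begin{enumerate}
\item The map $(g,Y)\mapsto gYg^{-1}$ is a measure-preserving bijection $U\times\cS_\beta\to e+\p$.
\item For a conjugacy class $C$, the projection $\pi:C\to\g/\p$ is a submersion at every $Y$ for which $b$ generates $K^n$ over $K[Y]$.
\item The set $C\cap\cS_\beta$ is empty or a symplectic submanifold of dimension $\dim C-2\dim U$. Under the bijection in (1), the measure induced by $\pi$ on the fibre $C\cap(e+\p)$ is $dg\,dY$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y\in e+\p$, the only $g\in U$ with $g^{-1}Yg\in\cS_\beta$ is given by $ge_{i,j}=Y^{j-1}b_i$. The map in (1) and its inverse are thus polynomial over $\mathbb Z$, so the Jacobian is $\pm1$.

The trace form identifies $\g/\p$ with the dual of $\mathfrak u$, and $\omega_Y([A,Y],X)=\tr(AX)$ for every tangent vector $X$. Hence $\ker d\pi$ is the symplectic orthogonal of $[\mathfrak u,Y]$. An element of $\mathfrak u$ that commutes with $Y$ kills the generators and is therefore zero. This proves (2).

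For $Y\in C\cap\cS_\beta$, part (1) gives $\ker d\pi=[\mathfrak u,Y]\oplus T_Y(C\cap\cS_\beta)$. The first summand is the radical of $\omega$ on this space, so $\omega$ is non-degenerate on the second. Form a basis of $T_YC$ from the image of the matrix units of $\mathfrak u$, a basis of the second summand, and lifts of the dual matrix units. Its Pfaffian equals, up to sign, the Pfaffian of the middle part. This proves (3).
\end{proof}

For a lattice $L$, let $U_L$ be its stabilizer in $U$. Let $A_L$ be the set of $Y\in e+\p$ such that $(Y,b)$ is a pair with lattice $L$. If $\phi\ge0$ is $U$-invariant, the lemma gives
\begin{equation}\label{unfold}
\int_{\cS_\beta^\circ}\phi=\sum_{L\bmod U}\frac1{\vol(U_L)}\int_{A_L}\phi,\qquad
\int_{C\cap\cS_\beta^\circ}\phi=\sum_{L\bmod U}\frac1{\vol(U_L)}\int_{C\cap A_L}\phi .
\end{equation}

\subsection{Preliminary steps}
Let $C=C_{\lambda,\mu}$ and $r\ge1$. We say that a bounded function $\psi\ge0$ on the pairs with $Y\in C$ has \emph{level $r$} if it is $GL_n(K)$-invariant and does not change when the $b_i$ are modified by elements of $\varpi^rL$. For an arbitrary pair, we then put
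\[
\rho_\psi(Y,b)=t^{-rn^2}\int_{C\cap(Y+\varpi^r\End L)}\psi(Y',b)\,dY' .
\]
By Nakayama's lemma, all the pairs $(Y',b)$ here have lattice $L$. The value is finite by \cite{Ra}, and it depends only on the isomorphism class of $(L/\varpi^rL,Y,b)$. The function $\psi_\eta$ has level $1$, and in that case we recover \eqref{defrho}.

\begin{lemma}\label{smooth}
For $u<-n^2$, the following integrals converge and are equal:
\[
\int_{C\cap\cS_\beta}\psi\,h^u\,dY=\int_{\cS_\beta^\circ}\rho_\psi\,h^u .
\]
They are linear combinations of finitely many rational functions of $t^u$, and these functions depend only on $K$, $\beta$ and $r$. Likewise, every $\cL_\beta(\rho;u)$ is rational in $t^u$.
\end{lemma}

\begin{proof}
On $\cS_\beta^\circ$, the lattice contains $R^n$ and the columns of $Y$. So $h\ge1$, and $h$ bounds every entry of $Y$. This gives the convergence of the right-hand side. The finitely many isomorphism classes of $(L/\varpi^rL,Y,b)$ cut $\cS_\beta^\circ$ into definable sets. Denef's theorem then gives the rationality.

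By \eqref{unfold}, it remains to prove that
\begin{equation}\label{local}
\int_{C\cap A_L}\psi=\int_{A_L}\rho_\psi\qquad\text{for each lattice }L .
\end{equation}
The group $G_r=1+\varpi^r\End L$ acts by conjugation on the set of $Y\in C$ for which $(Y,b)$ has lattice $L$. The orbits are compact and open in $C$. The function $\psi$ is constant on them, because $\psi(gYg^{-1},b)=\psi(Y,g^{-1}b)$. Fix the orbit $C'$ of such a $Y$. Let $D=Y+\varpi^r\End L$, and let $B:R^N\to L$ be the map defined by $b$.

Consider the map
\begin{equation}\label{fb}
G_r\times\Hom(L,R^N)\longrightarrow D,\qquad (g,F)\longmapsto gYg^{-1}+\varpi^rBF .
\end{equation}
Write $g=1+\varpi^rA$, subtract $Y$ and divide by $\varpi^r$. The result is a convergent power series in $(A,F)$ with coefficients in $R$, congruent to $[A,Y]+BF$ modulo $\varpi$. This linear map is onto modulo $\varpi$. Indeed, a matrix over $k$ that is orthogonal to its image commutes with the reduction of $Y$ and kills the generators. By Hensel's lemma, \eqref{fb} carries the uniform probability measure to the uniform probability measure on $D$.

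The matrices $BF$ have image in $V_1$, so they lie in $\p$. The uniform probability measures on $C'$ and on $D$ therefore have the same image in $\g/\p$. Both images have continuous densities, given by the volumes of the fibres. For $C'$ this follows from compactness and Lemma~\ref{slice}(2). Comparing the densities at $e$, we get
\[
\vol\bigl(C'\cap(e+\p)\bigr)=t^{-rn^2}\vol(C')\,\vol\bigl(D\cap(e+\p)\bigr).
\]
Multiplying by $\psi$ and summing over all orbits gives \eqref{local}.
\end{proof}

\subsection{An identity}
We now show that the eigenvalue $1$ can be moved to $0$. We use a dictionary between linear feedback and vector bundles on the projective line that is classical in control theory \cite{MH}.

\begin{lemma}\label{move}
We have $\cL_\beta(\rho_{\eta,\mu};u)=\cL_\beta(\rho_\eta*_0\sigma_\mu;u)$.
\end{lemma}

\begin{proof}
We first check that $\rho_{\eta,\mu}=\rho_\eta*_1\sigma_\mu$. Both sides vanish unless $M=M_0\oplus M_1$, with summands of dimensions $|\lambda|$ and $|\mu|$ supported at $0$ and $1$. In that case the right-hand side is $\rho_\eta(M_0,b)\,\sigma_\mu(M_1)$.

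Lift this decomposition to $L$. Every $Y'$ in \eqref{defrho} is conjugate under $G_1$ to a block diagonal matrix, uniquely up to the block diagonal subgroup of $G_1$. At a block diagonal matrix, $\Theta/h$ is the product of its values on the two blocks, and the position is that of the first block. The form $\omega$ is the orthogonal sum of the forms of the blocks and of the form $\tr(Y'[A,A'])$ on off-diagonal matrices. The latter is unimodular over $R$, since the eigenvalues differ by a unit. The off-diagonal directions thus contribute $t^{2|\lambda||\mu|}$. This turns $t^{-n^2}$ into $t^{-|\lambda|^2-|\mu|^2}$, as required.

It remains to show that $\cL_\beta(\rho_\eta*_c\sigma_\mu;u)$ does not depend on $c$. Each set $A_L$ in \eqref{unfold} is stable under the translations $Y\mapsto Y+BF$, $F\in\Hom(L,R^N)$. So let $M$ be a marked module, with $y$ acting as $Y$ and with generators given by $B:k^N\to M$. It suffices to show that
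\begin{equation}\label{fsum}
\sum_{F\in\Hom_k(M,k^N)}(\rho_\eta*_c\sigma_\mu)(Y+BF,\,b)
\end{equation}
does not depend on $c$.

A submodule $E\subseteq k[y]^N$ of finite codimension defines a subsheaf $\mathcal E\subseteq\cO^N$ on $\mathbb P^1_k$ that equals $\cO^N$ near $\infty$. We regard $\mathcal E$ as a framed bundle, meaning that its fibre at $\infty$ is identified with $k^N$. For our module there is an exact sequence
\[
0\to\mathcal E\to\bigl(M\otimes\cO(-\infty)\bigr)\oplus\cO^N\to M\otimes\cO\to0,
\qquad (v,z)\mapsto(y-Y)v-Bz .
\]
The sheaf $\cO(-\infty)$ has no cohomology, so $\Hom_k(M,k^N)\cong\Hom(\mathcal E,\cO(-\infty)^N)$. Hence the maps $(v,z)\mapsto z-Fv$ run exactly once through the homomorphisms $\mathcal E\to\cO^N$ that respect the framing. The image of such a map is the sheaf of $(Y+BF,b)$, because on $\mathcal E$ we have
\[
(y-Y-BF)v=B(z-Fv).
\]
So \eqref{fsum} equals the number of framed automorphisms of $\mathcal E$ times
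\[
\sum_{E_1}\rho_\eta(E_1)\sum_{\mathcal E'}\sigma_\mu(\mathcal E_1/\mathcal E').
\]
Here $\mathcal E'$ runs over the subsheaves of $\mathcal E_1$ that are framed-isomorphic to $\mathcal E$ and whose quotient is supported at $c$.

Every vector bundle on $\mathbb P^1_k$ is a sum of line bundles $\cO(m\infty)$. The translations of $y$ act on these and fix their fibres at $\infty$ pointwise. Thus every framed bundle is isomorphic to its translates, and the inner sum does not depend on $c$.
\end{proof}

\subsection{First proposition}

\begin{proposition}\label{prop1}
If $\eta^+=\lambda$, then $\Phi(\rho_\eta)=t^{-\n(\lambda)}f_\eta(x;q,t)$.
\end{proposition}

\begin{proof}
We verify \eqref{exch} and \eqref{cyc}, and then compute the scalar. In this proof $n=|\lambda|$.

\smallskip\noindent\emph{The exchange relations.}
Fix $i$. For $\ell\in\mathbb P^1(k)$, choose $g_\ell\in GL_2(k)$ with first column in $\ell$. Let $b^\ell$ be obtained from $b$ by replacing $(b_i,b_{i+1})$ with $(b_i,b_{i+1})g_\ell$. For $\rho\in\cH_n$, put $(S_i\rho)(M,b)=\sum_\ell\rho(M,b^\ell)$. We claim that
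\begin{equation}\label{hecke}
(1+T_i)\Phi(\rho)=t\,\Phi(S_i\rho).
\end{equation}

It suffices to check this on one orbit of $GL_2(k[[y]])$ acting on $(b_i,b_{i+1})$. On such an orbit, the $d_l$ with $l\ne i,i+1$ are constant, and so is the type $(a,a')$, $a\ge a'$, of $\langle b_1,\dots,b_{i+1}\rangle/\langle b_1,\dots,b_{i-1}\rangle$. Write this module as the quotient of $k[[y]]^2$ by $y^ak[[y]]\oplus y^{a'}k[[y]]$. The two generators are then the columns of a uniformly distributed $g\in GL_2(k[[y]])$, and
\[
d_i=\max(a-\operatorname{ord}g_{11},\,a').
\]
The value of $\rho$ depends only on the line $\ell$ spanned by the first column of $g$ modulo $y$.

Let $m_\ell$ be the average of $w$ given $\ell$. For the $1/t$ lines on which $g_{11}$ is a unit, $m_\ell$ is the monomial $m$ with $(d_i,d_{i+1})=(a,a')$. For the remaining line, $\operatorname{ord}g_{11}=j\ge1$ with probability $(1-t)t^{j-1}$. With $z=x_{i+1}/x_i$, this gives
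\[
m_\ell=t^{-1}m\,\bigl((1-t)(z+\dots+z^{a-a'-1})+z^{a-a'}\bigr)
\]
if $a>a'$, and $m_\ell=m$ if $a=a'$. In both cases $m_\ell=t^{-1}T_im$. By the quadratic relation, every line therefore satisfies
\[
(1+T_i)m_\ell=(1+T_i)m=t\sum_{\ell'}m_{\ell'} .
\]
This proves \eqref{hecke}.

Now fix a pair with $Y$ nilpotent of type $\lambda$. The kernels of the maps $k^N\to L_{0,j}/\varpi L_{0,j}$ form an increasing chain. They induce a chain of subspaces $K_j$ of the plane $k^{i+1}/k^{i-1}$. The $i$th part of $\pos(Y,b^\ell)$ is the number of $j$ with $\ell\not\subseteq K_j$. The sum of the parts $i$ and $i+1$ does not depend on $\ell$, and neither do the other parts.

There are two cases. If no $K_j$ is a line, the two parts are equal for every $\ell$. Otherwise they are in strictly decreasing order for $1/t$ lines, and in the opposite order for the remaining line. It follows that
\[
tS_i\rho_\eta=\rho_\eta+\rho_{s_i\eta}\ \text{ if }\eta_i>\eta_{i+1},\qquad
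tS_i\rho_\eta=(1+t)\rho_\eta\ \text{ if }\eta_i=\eta_{i+1}.
\]
Together with \eqref{hecke}, this gives \eqref{exch}.

\smallskip\noindent\emph{The cyclic relation.}
Let $X$ be the set of pairs with $Y\in C_{\lambda,\emptyset}$. The group $GL_n(K)$ acts freely on $X$ and preserves $h^{-N}dY\,db$. Each orbit meets the set $\{L=R^n\}$ in one orbit of $GL_n(R)$. Hence, up to a constant that depends only on $n$, $N$ and $t$,
\[
\Phi(\rho_\eta)=\int_{X/GL_n(K)}\psi_\eta\,w\,h^{-N}\,dY\,db .
\]

We make the substitution $b'=(\varpi b_N,b_1,\dots,b_{N-1})$, which commutes with $GL_n(K)$. The new lattice $L'$ contains $\varpi L$, and $L'/\varpi L$ is the submodule $\langle b_1,\dots,b_{N-1}\rangle$ of $L/\varpi L$. In $L'/\varpi L'$, the vector $b_1'$ generates $\varpi L/\varpi L'$. Therefore
\[
(d_1',\dots,d_N')=(d_N,d_1,\dots,d_{N-1}),\qquad h'=t^{d_N}h,\qquad db'=t^n\,db .
\]
The same argument applies to each lattice $L_{0,j}$, with the zero operator. It shows that if the position of $b$ is $\eta$, then that of $b'$ is $(\eta_N,\eta_1,\dots,\eta_{N-1})$, and $\Theta'=t^{\eta_N}\Theta$. The substitution thus replaces $w$ with
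\[
q^{\eta_N-d_N}\,t^{n-Nd_N}\,(t^Nx_1)^{d_N}\prod_{i<N}(t^{N-i}x_{i+1})^{d_i}.
\]
Since $n=\sum_id_i$, this is $q^{\eta_N}$ times $w$ evaluated at $(x_2,\dots,x_N,x_1/q)$. This proves \eqref{cyc}.

\smallskip\noindent\emph{The scalar.}
We now know that $\Phi(\rho_\eta)=cf_\eta$ for some constant $c$. By \eqref{sumf}, $c$ is the coefficient of $x_1^{\lambda_N}\cdots x_N^{\lambda_1}$ in $\Phi(\sigma_\lambda)$. Ranks can only drop under reduction, so $\sigma_\lambda$ is supported on the modules of type at most $\lambda$.

Suppose that such a module has $(d_1,\dots,d_N)=(\lambda_N,\dots,\lambda_1)$. Since $y^{\lambda_1}b_N=0$, we have $M=\langle b_1,\dots,b_{N-1}\rangle\oplus\langle b_N\rangle$. By induction, $M=\bigoplus_i\langle b_i\rangle$. Only one marked module therefore contributes. It is the reduction of the Jordan matrix $J$ of type $\lambda$.

Let $Y\in C_{\lambda,\emptyset}$ be congruent to $J$. Then the kernel of $Y^j$ in $R^n$ maps onto the kernel of $J^j$ in $k^n$, so the Jordan basis lifts. These matrices $Y$ thus form one orbit of $G_1$, and $\Theta=1$ on it. The centralizer of $J$ has the same dimension $n+2\n(\lambda)$ over $K$ and over $k$, so $\omega_J$ is unimodular. The orbit consequently has volume $t^{n^2-n-2\n(\lambda)}$, and
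\[
c=t^{-n-2\n(\lambda)}\prod_jt^{j\lambda_j}=t^{-\n(\lambda)} .\qedhere
\]
\end{proof}

\subsection{Second proposition}

\begin{proposition}\label{prop2}
For every $\rho\in\cH_n$, we have the following identity of rational functions of $t^u$:
\[
\Phi(\rho)=\sum_{|\beta|=n}t^{-\n(\beta^+)}\,\cL_\beta(\rho;u)\,f_\beta(x;t^u,t).
\]
\end{proposition}

\begin{proof}
It suffices to prove the identity at $u=\kappa$ for all but finitely many $\kappa>0$. We exclude the $\kappa$ at which one of the rational functions of Lemma~\ref{smooth}, for $r=n$, has a pole.

By Proposition~\ref{prop1}, the $\rho_\eta$ are linearly independent. By the dimension count, they form a basis of $\cH_n$. So we only need to show that $\cL_\beta(\rho_\eta;\kappa)=\delta_{\eta\beta}$. By Lemma~\ref{smooth}, this number is $Z(0)$, where $Z=Z_{\eta\emptyset}^\beta$. Put $\lambda=\eta^+$ and $\nu=\beta^+$, and assume that $W=W_{\lambda\emptyset}^\beta$ is not empty.

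Let $ge_{i,j}=\varpi^{1-j}e_{i,j}$ and $\tau(Y)=\varpi\,gYg^{-1}$. The map $\tau$ is a bijection of $\cS_\beta$ that multiplies each free entry by a positive power of $\varpi$. It preserves $W$, because a nilpotent matrix is conjugate to its non-zero multiples. Since $\tau^m(Y)\to e$, we must have $\nu\le\lambda$.

If $\nu=\lambda$, then $W$ is discrete and contains $e$, so $W=\{e\}$. At this point $\Theta=h=1$ and the position is $\beta$. Hence $Z=\delta_{\eta\beta}$.

Now let $\nu<\lambda$. For a pair $(Y,b)$, let $L''=\sum_iR[\varpi Y]b_i$, and let $\iota$ be the length of $L/L''$. Since $\varpi^{n-1}L\subseteq L''$, the function $\iota$ is bounded and has level $n$. Let $Z_j(s)$ be the part of the integral $Z(s)$ on which $\iota=j$. By Lemma~\ref{smooth} and our choice of $\kappa$, each $Z_j$ is rational and regular at $s=0$.

The matrix $g$ fixes the generators, and $|\det g|=t^{-\n(\nu')}$. Hence $\tau$ preserves the position, and
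\[
\Theta\circ\tau=t^{\n(\lambda')-\n(\nu')}\,\Theta,\qquad h\circ\tau=t^{\iota-\n(\nu')}\,h .
\]
The map $\tau$ also multiplies $\omega$ by $\varpi$, and hence $dY$ by $t^{\n(\nu)-\n(\lambda)}$. Changing variables gives
\[
Z(s)=q^{\n(\lambda')-\n(\nu')}\,t^{\n(\nu)-\n(\lambda)}\sum_jt^{(\n(\nu')-j)s}Z_j(s).
\]
At $s=0$, the finite sum on the right equals $Z(0)$. Both exponents in front of it are positive, because $\nu<\lambda$. Therefore $Z(0)=0$.
\end{proof}

\section{Products in superspace}\label{secsuper}

For a superpartition $\Lambda$, let $\Lambda^*$ be the partition obtained by deleting its circles, as in \cite{GJL}. The span $\mathcal V_\lambda$ of the $f_\eta$ with $\eta^+=\lambda$ is also the span of the non-symmetric Macdonald polynomials indexed by the rearrangements of $\lambda$.

In \cite{BDLM}, the Macdonald polynomials in superspace $P_\Lambda$ of fermionic degree $m$ are obtained from the non-symmetric ones by a linear map $\Pi_m$. This map antisymmetrizes the first $m$ variables, $t$-symmetrizes the others, multiplies by $\theta_1\cdots\theta_m$, and symmetrizes the result. It commutes with multiplication by symmetric polynomials. It sends $\mathcal V_\lambda$ onto the span of the $P_\Lambda$ with $\Lambda^*=\lambda$. We may therefore write
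\[
P_\Lambda=\sum_{\eta^+=\Lambda^*}a_{\Lambda\eta}\,\Pi_mf_\eta,\qquad
\Pi_mf_\beta=\sum_{\Omega^*=\beta^+}a'_{\beta\Omega}\,P_\Omega .
\]
Applying $\Pi_m$ to \eqref{eqmain} at $s=0$ gives the following.

\begin{corollary}
For every partition $\mu$, the coefficient of $P_\Omega$ in $P_\mu P_\Lambda$ is
\[
t^{\n(\Lambda^*)+\n(\mu)-\n(\Omega^*)}\sum_{\eta^+=\Lambda^*}\ \sum_{\beta^+=\Omega^*}a_{\Lambda\eta}\,Z_{\eta\mu}^\beta(0)\,a'_{\beta\Omega}.
\]
\end{corollary}

The varieties in this sum differ only in the order of their generators. The coefficient is thus a single regularized integral over $W_{\Lambda^*\mu}^{\Omega^*}$. Its integrand is $\Theta^\kappa$ times a function of the positions, and this function does not depend on $\mu$. For $\mu=(1^n)$ we obtain the Pieri coefficients $v_{\Lambda\Omega}(q,t)$ of \cite{GJL}, whose Jack limit contains the Izergin--Korepin determinant.

\section{Consequences for the volumes}\label{secvol}

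Let $\mathrm{Vol}_K(\lambda,\mu,\nu;\kappa)$ denote the right-hand side of \eqref{eqsym}. Properties of the Macdonald polynomials now become statements about these integrals.

\begin{corollary}
\begin{enumerate}
\item For every $K$, the number $\mathrm{Vol}_K(\lambda,\mu,\nu;1)$ is the classical Littlewood--Richardson coefficient. In particular, it is a non-negative integer that does not depend on $K$.
\item Let $K$ and $K'$ have residue fields with $1/t$ and $1/q$ elements, possibly of different characteristics, and let $q=t^\kappa$. Then
\[
\mathrm{Vol}_K(\lambda,\mu,\nu;\kappa)=\frac{\mathsf b_\nu}{\mathsf b_\lambda\mathsf b_\mu}\,\mathrm{Vol}_{K'}(\lambda',\mu',\nu';1/\kappa).
\]
Here $\mathsf b_\lambda=\prod(1-q^at^{l+1})/(1-q^{a+1}t^l)$, where $(a,l)$ runs over the arm and leg lengths of the cells of $\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), $P_\lambda(x;t,t)$ is the Schur polynomial. For (2), apply \eqref{eqsym} to both sides of Macdonald's duality \cite[VI.7]{Mac}
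\[
c_{\lambda\mu}^\nu(q,t)=\frac{\mathsf b_\nu}{\mathsf b_\lambda\mathsf b_\mu}\,c_{\lambda'\mu'}^{\nu'}(t,q).\qedhere
\]
\end{proof}

\end{document}
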